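\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\lam{\lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\1{\mathds{1}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{Wavelet orthonormal bases, tiling and Perron numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dilation factors $a>1$ for which $L^2(\R)$ has an
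orthonormal basis $\{a^{j/2}\psi_i(a^jx-t)\}$, $j\in\Z$, $t\in T_i$, with
finitely many bounded, compactly supported generators $\psi_i$ and arbitrary
translation sets $T_i$. They are exactly the algebraic integers all of whose
conjugates have modulus at most $a$, and for each of them the generators can
be given any finite smoothness. The necessity is derived from local tiling
identities, which force the basis to have finite local complexity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Given a number $a>1$, functions $\psi_1,\dots,\psi_r\in L^2(\R)$ and countable
sets $T_1,\dots,T_r\subset\R$, consider the \emph{wavelet system}
\begin{equation}\label{eq:system}
\{a^{j/2}\psi_i(a^jx-t) : j\in\Z,\ t\in T_i,\ 1\leq i\leq r\}.
\end{equation}
We call $a$ the \emph{dilation factor}, the $\psi_i$ the \emph{generators},
and the $T_i$ the \emph{translation sets}.

A basic problem is to decide for which $a$ such a system can be an orthonormal
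basis with well localized generators. When the translations run over a lattice
the situation is understood. For $a=2$ there are compactly supported generators
of any finite smoothness \cite{Dau88}, and for rational $a$ there are smooth
and rapidly decaying ones \cite{Aus92}. Daubechies \cite{Dau92} asked whether
good localization is possible for irrational $a$. For lattice translations, a
negative answer was given by Chui and Shi \cite{CS00} and by Bownik
\cite{Bow03}.

Wang \cite{Wan02} posed the general question of which dilation sets and
translation sets can carry an orthonormal wavelet basis. (For recent work on
the lattice case in several variables, see \cite{VV26}.) Once the lattice is
given up, the answer to Daubechies' question changes. Gazeau and Patera
\cite{GP96} found Haar type bases whose dilation factor is the golden ratio
and whose translation sets are not periodic. Bernuau \cite{Ber98} constructed
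spline wavelets on self-similar quasicrystals, and continuous, compactly
supported orthonormal wavelets for the golden ratio were obtained in
\cite{ABGH15}.

These constructions start from a self-similar point set, so the dilation factor
is algebraic from the outset. They leave open which factors are possible for
compactly supported wavelets. We know of no earlier restriction on $a$ that is
valid for arbitrary translation sets. Our main result answers this question.

\begin{thm}\label{thm:main}
For a real number $a>1$ the following are equivalent:
\begin{enumerate}
\item[(i)] some system \eqref{eq:system} with bounded, compactly supported
generators is an orthonormal basis in $L^2(\R)$;
\item[(ii)] for every $s\geq1$, some system \eqref{eq:system} with real,
compactly supported, piecewise polynomial generators of class $C^{s-1}$ is an
orthonormal basis in $L^2(\R)$;
\item[(iii)] $a$ is an algebraic integer, and all its algebraic conjugates have
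modulus at most $a$.
\end{enumerate}
\end{thm}

The numbers in (iii) are known as \emph{weak Perron numbers}. For example,
$\sqrt2$ and $1+\sqrt2$ are admissible dilation factors, while $3/2$,
$3-\sqrt2$ and $\pi$ are not, however the translation sets are chosen. Compact
support cannot be replaced by rapid decay, in view of \cite{Aus92}.

We prove that (i) implies (iii) under weaker hypotheses. It is enough that the
generators belong to $L^p(\R)$ for some $p>2$, and the translation sets may
vary with the scale $j$. We do not know whether one may take $p=2$. We also do
not determine the least possible number of generators for a given $a$.

\subsection{}
Our approach has a parallel in the work of Debernardi Pinos and Lev \cite{DL22} on
Gabor orthonormal bases with a compactly supported window. They test the
completeness of the basis on a suitable family of functions and obtain exact
tiling identities. These are then combined with finite local complexity to show
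that the time and frequency shift sets are periodic.

Our argument for wavelets has a similar outline. Expanding the indicator function of an
interval, we obtain local tilings at a constant level by finitely many weighted
wavelets. In \cite{DL22}, finite local complexity holds because orthogonality
confines the differences of frequencies to the zero set of an entire function.
That argument is not available here, since the cross-correlation of two
compactly supported functions may vanish on whole intervals. We show instead
that the tiling identities themselves admit no small deformations. One
consequence is the following.

\begin{thm}\label{thm:flc}
Let \eqref{eq:system} be an orthonormal basis whose generators are compactly
supported, have integral zero, and belong to $L^p(\R)$ for some $p>2$. Then
each difference set $T_i-T_{i'}$ has only finitely many points in any bounded
interval.
\end{thm}

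Periodicity fails for wavelets, as \cite{GP96} shows. Its place is taken by
condition (iii), which is familiar from the theory of self-similar tilings
\cite{Thu89}, \cite{Lag99}. In Theorem \ref{thm:main}, however, no tiling,
multiresolution analysis or refinement equation is assumed.

The tiling identities are obtained in Section \ref{sec:tiling}, and finite
local complexity in Section \ref{sec:flc}. In Section \ref{sec:perron} we
deduce that (i) implies (iii). Section \ref{sec:constr} shows that (iii)
implies (ii). It is obvious that (ii) implies (i).

\section{Wavelet orthonormal bases and tiling}\label{sec:tiling}

\subsection{}
In Sections \ref{sec:tiling}--\ref{sec:perron} we fix $a>1$, $p>2$, and
compactly supported functions $\psi_1,\dots,\psi_r\in L^p(\R)$ of unit $L^2$
norm. After translating them, we may assume that the support of each $\psi_i$
has leftmost point $0$ and lies in $[0,L]$. The letter $C$ denotes constants
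depending only on these data, and $\|\cdot\|$ is the $L^2$ norm or the
operator norm.

For $\lam=(i,j,y)\in\{1,\dots,r\}\times\Z\times\R$ put
\[
\psi_\lam(x)=a^{j/2}\psi_i(a^j(x-y)),\qquad I_\lam=[y,\,y+La^{-j}].
\]
We write $j(\lam)=j$ for the \emph{level} of $\lam$, and $y(\lam)=y$. Thus
$\psi_\lam$ is supported in $I_\lam$, and $y(\lam)$ is the leftmost point of
its support. A set $\om$ of such triples will be called a \emph{basis} if
$\{\psi_\lam:\lam\in\om\}$ is an orthonormal basis in $L^2(\R)$. We assume that
at least one basis exists. The change of variable $x\mapsto a^m(x-b)$, where
$m\in\Z$ and $b\in\R$, acts on triples by
\begin{equation}\label{eq:affine}
(i,j,y)\mapsto(i,\ j-m,\ a^m(y-b)),
\end{equation}
and takes bases to bases.

There is $\delta>0$ such that no $\psi_i$ is orthogonal to a translate of
itself by less than $\delta$. So in any basis, the points $y$ occurring with
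given $i$ and $j$ are $\delta a^{-j}$-separated. In particular, an interval of
length at most $a^{-j}$ meets at most $C$ intervals $I_\lam$ of level $j$.

Given a basis $\om$, let $V_j$ be the closed span of the $\psi_\lam$ with
$\lam\in\om$ and $j(\lam)<j$, and let $P_j$ be the orthogonal projection onto
$V_j$. By completeness,
\begin{equation}\label{eq:prop}
P_jf=f-\sum_{j(\lam)\geq j}\ip{f}{\psi_\lam}\psi_\lam .
\end{equation}
Hence $P_j$ enlarges the support of a function by at most $La^{-j}$ in each
direction.

Put $\theta=1-2/p$, and let $I$ be an interval with $|I|\leq a^{-j}$. H\"older's
inequality gives $\|\1_I\psi_\lam\|^2\leq C(a^{j(\lam)}|I|)^\theta$, and at most
$C$ intervals $I_\lam$ of each level below $j$ meet $I$. Regarding $\1_I$ as a
multiplication operator, we get
\begin{equation}\label{eq:tail}
\|P_j\1_I\|^2\leq\sum_{j(\lam)<j}\|\1_I\psi_\lam\|^2\leq C(a^j|I|)^\theta .
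\end{equation}
This is the only use of the assumption $p>2$.

The spaces $V_j$ are locally finite-dimensional. For dyadic wavelets with
integer translations this goes back to Lemari\'e-Rieusset \cite{Lem92}. We need
a version that is uniform over all bases.

\begin{lem}\label{lem:local}
For each $\ell>0$ there is $k=k(\ell)$ with the following property. Let $\om$
be a basis, let $v\in V_j$, and let $I$ be an interval with
$|I|\leq\ell a^{-j}$. Then there is $u\in V_j\ominus V_{j-k}$ such that $u=v$
a.e.\ on $I$ and $\|u\|\leq2\|v\|$. In particular, the restriction of $V_j$ to
any bounded interval is finite-dimensional.
\end{lem}

\begin{proof}
Let $I'=I+[-La^{-j},La^{-j}]$. By \eqref{eq:tail} there is $k$, depending only
on $\ell$, such that $\|P_{j-k}\1_{I'}\|\leq1/2$. Define $v_0=v$ and
$v_{m+1}=P_{j-k}(\1_{I'}v_m)$. Then $v_m\in V_j$ and
$\|v_m\|\leq2^{-m}\|v\|$. By \eqref{eq:prop} we have
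$P_j(\1_{I'}v_m)=P_jv_m=v_m$ on $I$, so that
\[
v_m-v_{m+1}=(P_j-P_{j-k})(\1_{I'}v_m)\quad\text{on }I.
\]
Summing over $m$, we see that $u=(P_j-P_{j-k})(\1_{I'}\sum_mv_m)$ is as
required. The last assertion holds because only finitely many $I_\lam$ with
$j-k\leq j(\lam)<j$ meet $I$.
\end{proof}

\subsection{}
We say that bases $\om_n$ \emph{converge} to a set $\om$ of triples if, for all
$i$ and $j$, the sets $\{y:(i,j,y)\in\om_n\}$ converge weakly to
$\{y:(i,j,y)\in\om\}$. Since these sets are uniformly separated, every sequence
of bases has a convergent subsequence, and convergence means the following.
Each $\lam=(i,j,y)\in\om$ has, for large $n$, a \emph{partner}
\begin{equation}\label{eq:partner}
\lam^n=(i,\,j,\,y+\eps_n(\lam))\in\om_n,\qquad\eps_n(\lam)\to0.
\end{equation}
Moreover, given a level $j$ and a bounded interval $H$, for large $n$ every
$\mu\in\om_n$ of level $j$ with $I_\mu\cap H\neq\emptyset$ is the partner of
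some $\lam\in\om$ with $I_\lam\cap\overline H\neq\emptyset$.

A limit of bases is an orthonormal system, but it may be incomplete if some
generator has nonzero integral. Call $\lam=(i,j,y)$ \emph{bad} if
$\int\psi_i\neq0$, and let $\Om$ be the set of all bases with no bad elements.

\begin{lem}\label{lem:compact}
The set $\Om$ is nonempty and invariant under \eqref{eq:affine}. Every sequence
in $\Om$ has a subsequence converging to an element of $\Om$.
\end{lem}

\begin{proof}
The invariance is clear. For a basis $\om$, let $\rho_n(\om)$ be the sum of
$a^{-j(\lam)}$ over the bad $\lam\in\om$ with $j(\lam)\geq-n$ and
$|y(\lam)|\leq n$. We claim that if bases $\om_n$ converge to $\om$ and
$\rho_n(\om_n)\to0$, then $\om\in\Om$. This contains the last assertion of the
lemma.

Clearly $\om$ has no bad elements. Let $f=\1_{[\alpha,\beta]}$, let $m$ be
large, and consider Parseval's equality for $f$ in the basis $\om_n$. By
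\eqref{eq:tail}, the levels below $-m$ contribute at most
$C\|f\|^2(a^{-m}(\beta-\alpha))^\theta$. We always have
$|\ip f{\psi_\lam}|^2\leq La^{-j(\lam)}$. If $\lam$ is not bad, then
$\ip f{\psi_\lam}=0$ unless $I_\lam$ contains $\alpha$ or $\beta$. So for large
$n$, the levels above $m$ contribute at most $Ca^{-m}+L\rho_n(\om_n)$. The
remaining sum is finite, and converges to the corresponding sum over $\om$.
Letting $n\to\infty$ and then $m\to\infty$, we obtain
$\sum_{\lam\in\om}|\ip f{\psi_\lam}|^2=\|f\|^2$. Hence the closed span of the
orthonormal system $\{\psi_\lam:\lam\in\om\}$ contains the indicator of every
bounded interval. The claim follows.

It remains to find bases $\om_n$ with $\rho_n(\om_n)\to0$. Take any basis
$\om$, and let $S_J$ be the sum of $a^{-j(\lam)}$ over the bad $\lam\in\om$ with
$j(\lam)\geq J$ and $|y(\lam)|\leq2$. Bessel's inequality for
$\1_{[-2,2+L]}$ shows that $S_0<\infty$, so $S_J\to0$ as $J\to+\infty$. Given
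$n$, choose $J$ with $2nS_J<1/n$ and $na^{-J-n}\leq1$. Let $\om^b$ be the image
of $\om$ under \eqref{eq:affine} with $m=J+n$. A bad $\lam$ with $j(\lam)\geq J$
contributes $a^{J+n-j(\lam)}$ to $\rho_n(\om^b)$ when
$|y(\lam)-b|\leq na^{-J-n}$, and there are no other contributions. Therefore
$\int_0^1\rho_n(\om^b)\,db\leq2nS_J<1/n$, and we may take $\om_n=\om^b$ for a
suitable $b$.
\end{proof}

\subsection{}
We can now state the tiling identities. Let $f=\1_{[\alpha,\beta]}$, and let
$H$ be a bounded open interval at positive distance from $\{\alpha,\beta\}$.
Let $\gamma\in\{0,1\}$ be the value of $f$ on $H$, and choose $J$ with
$La^{-J}<\dist(H,\{\alpha,\beta\})$. If $\lam$ is not bad, then
\begin{equation}\label{eq:vanish}
\ip f{\psi_\lam}=0\quad\text{whenever $j(\lam)\geq J$ and
$I_\lam\cap H\neq\emptyset$,}
\end{equation}
because $f$ is constant on $I_\lam$.

\begin{prop}\label{prop:tiling}
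Let $k=k(1)$. There are numbers $\eta_j$, tending to zero as $j\to-\infty$,
such that the following holds for all sufficiently negative $j$. For every
$\om\in\Om$ we have $\|P_jf\|\leq\eta_j$, and there is a tiling
\begin{equation}\label{eq:tiling}
\sum_{\lam\in\om,\ j-k\leq j(\lam)<J}c_\lam\psi_\lam(x)=\gamma
\quad\text{a.e.\ on }H
\end{equation}
in which $c_\lam=\ip f{\psi_\lam}$ for $j(\lam)\geq j$, and
$\sum_{j(\lam)<j}|c_\lam|^2\leq\eta_j^2$.
\end{prop}

\begin{proof}
Let $j<J$ satisfy $a^{-j}\geq\max\{|H|,\beta-\alpha\}$. By \eqref{eq:tail} we
have $2\|P_jf\|\leq\eta_j$, where
$\eta_j=C\|f\|(a^j(\beta-\alpha))^{\theta/2}$. By \eqref{eq:prop} and
\eqref{eq:vanish},
\[
\gamma=P_Jf=(P_J-P_j)f+P_jf\quad\text{on }H.
\]
Now use Lemma \ref{lem:local} to replace $P_jf$ on $H$ by an element of
$V_j\ominus V_{j-k}$ of norm at most $\eta_j$.
\end{proof}

\section{Tiling and finite local complexity}\label{sec:flc}

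\subsection{}
The next lemma says that when the terms of a finite tiling are moved by
different small amounts, the tiling can survive only if it breaks up into
analytic pieces. It is related to the classical fact that finite-dimensional
translation invariant spaces consist of exponential polynomials, that is, of
finite linear combinations of functions $x^le^{cx}$, $c\in\C$.

\begin{lem}\label{lem:split}
Let $f_1,\dots,f_m\in L^2(\R)$, let $H$ be an open interval, and suppose that
\begin{equation}\label{eq:moved}
\sum_{i=1}^mc_i^n\,f_i(x-h_i^n)=\gamma\quad\text{a.e.\ on }H,
\qquad n=1,2,\dots,
\end{equation}
where $c_i^n\to c_i$ and $h_i^n\to0$ as $n\to\infty$. Suppose that the partition
of $\{1,\dots,m\}$ according to the value of $h_i^n$ does not depend on $n$.
Then for each class $A$ of this partition, $\sum_{i\in A}c_if_i$ agrees a.e.\
on $H$ with a real-analytic function.
\end{lem}

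\begin{proof}
Fix $x_0\in H$ and let $D=d/dx$. The germs of distributions at $x_0$, taken
modulo the germs of exponential polynomials, form a module over $\C[D]$. This
module is torsion-free: if $q\neq0$ and $q(D)f$ is an exponential polynomial
near $x_0$, then so is $f$. Since $\C[D]$ is a principal ideal domain, the
submodule generated by $f_1,\dots,f_m$ is free. Represent a basis of it by
distributions $b_1,\dots,b_N$. On some interval $U\subset H$ about $x_0$ we have
\begin{equation}\label{eq:free}
f_i=\sum_{\nu=1}^Np_{i\nu}(D)b_\nu+e_i,
\end{equation}
with polynomials $p_{i\nu}$ and exponential polynomials $e_i$. Choose a
polynomial $Q\neq0$ such that $Q(D)$ annihilates the constants and all the
$e_i$, and define
\[
\mu_\nu^n=\sum_ic_i^n\,p_{i\nu}(D)\delta_{h_i^n}.
\]
Let $U'$ be a smaller interval about $x_0$, with closure in $U$. Applying $Q(D)$
to \eqref{eq:moved}, we get for large $n$
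\begin{equation}\label{eq:conv}
\sum_\nu\mu_\nu^n*Q(D)b_\nu=0\quad\text{on }U'.
\end{equation}

We claim that all the $\mu_\nu^n$ vanish when $n$ is large. Suppose not, and
pass to a subsequence along which they do not all vanish. Let $d$ bound the
degrees of the $p_{i\nu}$, and let $z_1^n,\dots,z_K^n$ list the distinct values
of $h_i^n$, each repeated $d+1$ times. The number $K$ does not depend on $n$.
The value of $\mu_\nu^n$ on a smooth function $\varphi$ depends only on the
Hermite interpolant of $\varphi$ at these nodes. By Newton's formula it is
therefore a combination of divided differences,
\[
\mu_\nu^n(\varphi)=\sum_{l=1}^K\beta_{\nu l}^n\,\varphi[z_1^n,\dots,z_l^n].
\]
Put $M_n=\max_{\nu,l}|\beta_{\nu l}^n|>0$, and pass to a subsequence along which
all the ratios $\beta_{\nu l}^n/M_n$ converge. The nodes tend to zero, so
$\varphi[z_1^n,\dots,z_l^n]\to\varphi^{(l-1)}(0)/(l-1)!$. Thus
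$\mu_\nu^n/M_n$ converges on every smooth function to $q_\nu(D)\delta_0$, where
the polynomials $q_\nu$ are not all zero. Then \eqref{eq:conv} gives
$\sum_\nu q_\nu(D)Q(D)b_\nu=0$ on $U'$. This contradicts the independence of the
$b_\nu$ over $\C[D]$, and proves the claim.

Different classes contribute to $\mu_\nu^n$ at different points. Hence
$\sum_{i\in A}c_i^np_{i\nu}=0$ for every class $A$, every $\nu$ and all large
$n$. Letting $n\to\infty$ and using \eqref{eq:free}, we find that
$\sum_{i\in A}c_if_i=\sum_{i\in A}c_ie_i$ on $U$. As $x_0$ was arbitrary, the
lemma follows.
\end{proof}

\subsection{}
We now show that two bases in $\Om$ which are close to each other are locally
translates of each other.

\begin{thm}\label{thm:rigid}
Let $\om_n\in\Om$ converge to $\om\in\Om$, and let $\eps_n$ be as in
\eqref{eq:partner}. Then for any $\lam_0,\mu_0\in\om$ we have
$\eps_n(\lam_0)=\eps_n(\mu_0)$ for all large $n$.
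\end{thm}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that
$\eps_n(\lam_0)\neq\eps_n(\mu_0)$ for all $n$. By a diagonal argument, we may
also assume that for each pair $\lam,\mu\in\om$ the equality
$\eps_n(\lam)=\eps_n(\mu)$ holds either for all large $n$, or for only finitely
many $n$. The first alternative defines an equivalence relation on $\om$. Let
$A$ be the class of $\lam_0$, and let $\Pi$ be the orthogonal projection onto
the closed span of $\{\psi_\lam:\lam\in A\}$. Then
\begin{equation}\label{eq:nontrivial}
\Pi\psi_{\lam_0}=\psi_{\lam_0},\qquad\Pi\psi_{\mu_0}=0.
\end{equation}
We will reach a contradiction by showing that $\Pi$ is a scalar operator. Let
$f=\1_{[\alpha,\beta]}$ and $g=\Pi f$.

\emph{Step 1: $g$ is real-analytic on $\R\setminus\{\alpha,\beta\}$.}
Let $H$, $\gamma$, $J$ and $k$ be as in Proposition \ref{prop:tiling}, and fix a
sufficiently negative $j$. Let $F$ be the finite set of all $\lam\in\om$ with
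$j-k\leq j(\lam)<J$ and $I_\lam\cap\overline H\neq\emptyset$. For large $n$, the
tiling \eqref{eq:tiling} for the basis $\om_n$ takes the form
\[
\sum_{\lam\in F}c_\lam^n\,\psi_\lam(x-\eps_n(\lam))=\gamma\quad\text{a.e.\ on }H.
\]
The coefficients are bounded, so along a subsequence $c_\lam^n\to c_\lam$. Here
$c_\lam=\ip f{\psi_\lam}$ for $j(\lam)\geq j$, and
$\sum_{j(\lam)<j}|c_\lam|^2\leq\eta_j^2$. By Lemma \ref{lem:split}, the function
\[
g_j=\sum_{\lam\in A\cap F}c_\lam\psi_\lam
\]
is real-analytic on $H$. By \eqref{eq:vanish}, on $H$ we have
\[
g_j-g=\sum_{\lam\in A\cap F,\ j(\lam)<j}c_\lam\psi_\lam-\Pi P_jf ,
\]
so $\|g_j-g\|_{L^2(H)}\leq2\eta_j$. All the $g_j$ belong to $V_J$, whose
restriction to $H$ is finite-dimensional by Lemma \ref{lem:local}. The
real-analytic elements of this restriction therefore form a closed subspace of
$L^2(H)$. Letting $j\to-\infty$, we conclude that $g$ is real-analytic on $H$.

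\emph{Step 2: $g$ is a polynomial on each component of
$\R\setminus\{\alpha,\beta\}$.}
A nonzero compactly supported function has a nonzero moment. Let $m_i$ be the
least integer $m\geq0$ with $\int x^m\psi_i(x)\,dx\neq0$.

Fix $x_0\notin\{\alpha,\beta\}$. Since each $V_j$ is locally finite-dimensional,
every neighborhood of $x_0$ meets intervals $I_\lam$, $\lam\in\om$, of
arbitrarily high level. So for some $i$ there are $\lam_n=(i,j_n,y_n)\in\om$
with $j_n\to+\infty$ and $y_n\to x_0$. By \eqref{eq:vanish}, for large $n$ we
have $\ip f{\psi_{\lam_n}}=0$, and hence also $\ip g{\psi_{\lam_n}}=0$.
Taylor's formula at $y_n$ gives
\[
0=a^{j_nm_i}\int g(y_n+a^{-j_n}x)\,\overline{\psi_i(x)}\,dx
\ \longrightarrow\ \frac{g^{(m_i)}(x_0)}{m_i!}\int x^{m_i}\,
\overline{\psi_i(x)}\,dx .
\]
Thus $g^{(m_i)}(x_0)=0$. It follows that the product $\prod_ig^{(m_i)}$ vanishes
on $\R\setminus\{\alpha,\beta\}$. By analyticity, on each component one of the
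factors vanishes identically.

\emph{Step 3: $\Pi$ is scalar.}
Since $g\in L^2(\R)$, it vanishes on the two unbounded components. So for every
bounded interval $I$, the function $\Pi\1_I$ vanishes off $I$ and is a
polynomial on $I$. If $I\subset I'$, then $I'\setminus I$ is a union of at most
two intervals, and therefore $\Pi\1_I=\Pi\1_{I'}$ on $I$. Hence there is a
single polynomial $q$ such that $\Pi\varphi=q\varphi$ for all step functions
$\varphi$. As $\Pi$ is bounded, $q$ is constant. This contradicts
\eqref{eq:nontrivial}.
\end{proof}

\begin{corollary}\label{cor:flc}
For each $R>0$, the quantity $a^{j(\lam)}(y(\mu)-y(\lam))$ takes only finitely
many values in $[-R,R]$, as $\om$ ranges over $\Om$ and $\lam,\mu$ range over
the elements of $\om$ with $|j(\lam)-j(\mu)|\leq R$.
\end{corollary}

\begin{proof}
Otherwise, by \eqref{eq:affine}, there are $i,i',j$ and bases $\om_n\in\Om$
containing $(i,0,0)$ and $(i',j,y_n)$, where $y_n\to y$ and $y_n\neq y$. By
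Lemma \ref{lem:compact} we may assume that $\om_n\to\om\in\Om$. Then
$\lam_0=(i,0,0)$ and $\mu_0=(i',j,y)$ belong to $\om$, with $\eps_n(\lam_0)=0$
and $\eps_n(\mu_0)=y_n-y\neq0$. This contradicts Theorem \ref{thm:rigid}.
\end{proof}

Theorem \ref{thm:flc} follows at once. Indeed, its hypotheses say that
\eqref{eq:system} corresponds to an element of $\Om$, and we apply Corollary
\ref{cor:flc} to pairs of level zero. (Our normalization of the generators only
shifts each $T_i$ by a constant.)

\section{Finite local complexity and Perron numbers}\label{sec:perron}

Corollary \ref{cor:flc} compares only wavelets of nearby levels. By itself it
does not force $a$ to be an algebraic integer, since the sets $(2/3)^j\Z$ have
the same finiteness property. We therefore consider all the coarser levels
together. For $\om\in\Om$ and $j\in\Z$ put
\[
X_j=\{y(\lam):\lam\in\om,\ j(\lam)<j\},
\]
so that $X_j\subset X_{j+1}$.

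\begin{lem}\label{lem:gaps}
There is a finite set $\Delta\subset(0,\infty)$ such that, for all $\om\in\Om$
and $j\in\Z$, the set $a^jX_j$ is discrete and unbounded in both directions,
and the difference of any two consecutive points of it lies in $\Delta$.
\end{lem}

\begin{proof}
By \eqref{eq:affine} it suffices to treat $j=0$. Let $I$ be an interval of unit
length. If $f$ is the indicator of $I+[-2L,2L]$, then $P_0f=1$ on $I$ by
\eqref{eq:prop} and \eqref{eq:vanish}. So by Lemma \ref{lem:local}, some
$I_\lam$ with $-k(1)\leq j(\lam)<0$ meets $I$. Hence there is a constant $R$,
independent of $\om$, such that every interval of length $R$ meets $X_0$. It
remains to show that $x'-x$ takes only finitely many values when $\om\in\Om$,
$x,x'\in X_0$ and $0<x'-x\leq2R$.

For a finite-dimensional space $E$ of compactly supported functions, let $Z(E)$
be the set of points $z$ for which some $u\in E$ vanishes a.e.\ on $(z-1,z)$,
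but does not vanish a.e.\ on any interval $(z,z+\eta)$, $\eta>0$. Functions $u$
associated with distinct points of an interval of length $1/2$ are linearly
independent. Since $Z(E)$ is bounded, it is a finite set.

Given $x$ and $x'$ as above, let $I=(x-1,x'+1)$ and $k=k(2R+2)$. Let $E$ be the
span of the $\psi_\lam$ with $-k\leq j(\lam)<0$ and $I_\lam\cap I\neq\emptyset$.
By Corollary \ref{cor:flc}, $E$ is a translate of one of finitely many spaces,
which do not depend on $\om$, $x$ or $x'$. The point $x$ is the leftmost point
of the support of some $\psi_\mu\in V_0$. By Lemma \ref{lem:local}, $\psi_\mu$
agrees on $I$ with an element of $E$, so $x\in Z(E)$. In the same way
$x'\in Z(E)$. Thus $x'-x$ lies in a fixed finite set.
\end{proof}

The remaining argument is a standard one for point sets with an inflation
symmetry, compare \cite{Thu89}, \cite{Lag99}.

\begin{proof}[Proof that \textup{(i)} implies \textup{(iii)} in Theorem \ref{thm:main}]
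By Lemma \ref{lem:compact} there is $\om\in\Om$. Choose points $x<x'$ in $X_0$
and put $\xi=x'-x$. For $j\geq0$ both points lie in $X_j$, so Lemma
\ref{lem:gaps} gives
\begin{equation}\label{eq:digits}
a^j=\sum_{d\in\Delta}n_{j,d}\,\frac d\xi,\qquad
n_{j,d}\in\Z,\quad0\leq n_{j,d}\leq\frac{\xi a^j}{\min\Delta}.
\end{equation}
Hence $\Z[a]$ is contained in a finitely generated additive group, which means
that $a$ is an algebraic integer.

Let $a'$ be a conjugate of $a$. Extend the field embedding $\Q(a)\to\C$ that
sends $a$ to $a'$ to a $\Q$-linear map $\R\to\C$. Applying this map to
\eqref{eq:digits}, we get $|a'|^j=O(a^j)$ as $j\to+\infty$. Therefore
$|a'|\leq a$.
\end{proof}

\section{Construction of smooth wavelets}\label{sec:constr}

In this section we prove that (iii) implies (ii). We use the intertwining
method of Donovan, Geronimo and Hardin \cite{DGH96}, in the setting of wavelets
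centered on a knot sequence \cite{ABGH15}. We let intervals split rarely but
finely, which reduces the required orthogonality to a simple perturbation
argument. All functions in this section are real-valued. Fix $s\geq1$, and a
number $0<\eps\leq1/5$ that is small enough, in terms of $s$ only, for Lemma
\ref{lem:bubble} below to hold.

\subsection{}
An algebraic integer $b>1$ is a \emph{Perron number} if all its other conjugates
have modulus less than $b$. We will use the following theorem.

\begin{thm}[{\cite{Lin84}}]\label{thm:lind}
Every Perron number is the spectral radius of a primitive matrix with
nonnegative integer entries.
\end{thm}

If $a$ satisfies (iii), then some power of $a$ is a Perron number. This is known
(see \cite{Boy94}), and we recall the argument. Let $S$ be the set of conjugates
of $a$ of modulus $a$, and let $n=\#S$. Given $a'\in S$, take an automorphism
$\sigma$ of the splitting field with $\sigma(a)=a'$. For $b\in S$, the relation
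$b\bar b=a^2$ gives $|\sigma(b)|\,|\sigma(\bar b)|=a^2$, so $\sigma(b)\in S$.
Hence $\sigma$ fixes $\prod_{b\in S}b=\pm a^n$, and so $(a')^n=a^n$. Thus $a^n$
is a Perron number.

Apply Theorem \ref{thm:lind} to $a^n$, and let $(\ell_1,\dots,\ell_q)$ be a
positive eigenvector of the resulting matrix for the eigenvalue $a^n$. If $m$ is
a multiple of $n$, then each $a^m\ell_l$ is a sum of numbers from
$\{\ell_1,\dots,\ell_q\}$. Fix such an $m$ with
$\max_l\ell_l\leq\eps a^m\min_l\ell_l$. Fix also an integer $N\geq1/\eps$, and
define $c$ by $(a-1)c=N\ell_1$.

We consider intervals of finitely many \emph{types}. Type $(l,i)$, where
$1\leq l\leq q$ and $0\leq i<m$, has length $a^i\ell_l$, and type $*$ has length
$2c$. For an interval $I$ of each type we partition $aI$ as follows.
\begin{enumerate}
\item[(a)] If $I$ has type $(l,i)$ with $i<m-1$, then $aI$ is a single interval
of type $(l,i+1)$.
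\item[(b)] If $I$ has type $(l,m-1)$, then $aI$ is divided into intervals of
types $(l',0)$, in a fixed way depending only on $l$.
\item[(c)] If $I$ has type $*$, then $aI$ is divided into an interval of type
$*$ with $N$ intervals of type $(1,0)$ on each side of it.
\end{enumerate}
Start from $[-c,c]$, of type $*$, and iterate these rules. By (c), each
partition extends the previous one. Their union is a partition $\cP$ of $\R$
which the rules reproduce. Put $\cP_j=a^{-j}\cP$, with the types inherited from
$\cP$, and call the endpoints of its intervals \emph{knots}.

The partition $\cP_{j+1}$ refines $\cP_j$. An interval $I\in\cP_j$ stays
unchanged for fewer than $m$ steps and then \emph{splits}. It splits into at
least five pieces, of which the first and the last have length at most
$\eps|I|$.

\subsection{}
By a \emph{spline} on a partition we mean a compactly supported function of
class $C^{s-1}$ which is a polynomial of degree less than $2s$ on each interval.
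A spline is determined by its derivatives of orders $0,\dots,s-1$ at the knots,
and finitely many of these may be given arbitrary nonzero values.

For $I\in\cP_j$, let $\cB_I$ be the space of splines supported in $I$ on the
partition into which $I$ eventually splits. Then $\dim\cB_I\geq4s$. Let
$H_I\subset L^2(I)$ be the space of polynomials of degree less than $2s$. It is
the direct sum of $H_I^-$ and $H_I^+$, the subspaces of polynomials vanishing to
order $s$ at the right and at the left endpoint respectively. We write $P_E$ for
the orthogonal projection onto a subspace $E$.

\begin{lem}\label{lem:bubble}
If $\eps$ is small enough, then there is a subspace $B_I\subset\cB_I$ such that
$(1-P_{B_I})H_I^-$ is orthogonal to $(1-P_{B_I})H_I^+$.
\end{lem}

\begin{proof}
We may assume that $I=[0,1]$. Write $f=f^-+f^+$ for $f\in H_I$, and put
$Q(f)=\kappa(\|f^-\|^2+\|f^+\|^2)$. For a suitable $\kappa=\kappa(s)>0$ we have
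\[
\tfrac\kappa2\|f\|^2\leq Q(f)\leq\|f\|^2,\qquad f\in H_I .
\]
Consider the element of $\cB_I$ that has the same data as $f$ at the interior
knots. It differs from $f$ only on the first and the last piece. On these
pieces it is bounded by $C_s\|f\|$, as one sees by rescaling the piece to unit
length. So if $\eps$ is small enough, then
\[
\dist(f,\cB_I)^2\leq\tfrac\kappa4\|f\|^2 .
\]
With $\pi=P_{\cB_I}$, it follows that $\pi$ is injective on $H_I$ and that
$0\leq\|f\|^2-Q(f)\leq\|\pi f\|^2$. Hence there are an orthonormal basis
$e_1,\dots,e_{2s}$ of $\pi H_I$ and numbers $\theta_l\in[0,1]$ such that
\[
\|f\|^2-Q(f)=\sum_l\theta_l\ip f{e_l}^2,\qquad f\in H_I .
\]
Since $\dim\cB_I\geq4s$, we can choose orthonormal vectors $e_1',\dots,e_{2s}'$
in $\cB_I\ominus\pi H_I$. They are orthogonal to $H_I$. Let $B_I$ be spanned by
the orthonormal vectors $\sqrt{\theta_l}\,e_l+\sqrt{1-\theta_l}\,e_l'$. Then
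$\|(1-P_{B_I})f\|^2=Q(f)$ on $H_I$. The spaces $H_I^-$ and $H_I^+$ are
orthogonal with respect to $Q$, so the lemma follows by polarization.
\end{proof}

We choose one such space for each $l$ and one for the type $*$, and transport
these choices to all intervals by increasing affine maps. Thus $B_I$ does not
change while $I$ waits to split.

Let $x$ be a knot of $\cP_j$, with adjacent intervals $I'$ on the left and $I''$
on the right. Let $S_{j,x}$ be the space of splines on $\cP_j$ supported in
$I'\cup I''$, and put
\[
C_{j,x}=(1-P_{B_{I'}}-P_{B_{I''}})S_{j,x}.
\]
Two such spaces with different $x$ overlap at most on one interval $I$. There,
their elements lie in $(1-P_{B_I})H_I^-$ and $(1-P_{B_I})H_I^+$ respectively. So
by Lemma \ref{lem:bubble} the sum
\begin{equation}\label{eq:Vj}
U_j=\bigoplus_{I\in\cP_j}B_I\ \oplus\bigoplus_{x\text{ a knot of }\cP_j}C_{j,x}
\end{equation}
is orthogonal. The space $U_j$ is the closed span of the splines on $\cP_j$ and
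the spaces $B_I$, $I\in\cP_j$.

By construction, $U_j=\{f(a^jx):f\in U_0\}$. We have $U_j\subset U_{j+1}$,
because for $I\in\cP_j$ either $I\in\cP_{j+1}$, or $B_I$ consists of splines on
$\cP_{j+1}$. The union of the $U_j$ is dense in $L^2(\R)$, since the mesh of
$\cP_j$ tends to zero. Finally, the summands of $U_0$ are translates of
finitely many finite-dimensional spaces of bounded functions, and their supports
have bounded overlap. So $\|f\|_\infty\leq Ca^{j/2}\|f\|$ for $f\in U_j$, and the
intersection of the $U_j$ is trivial. Consequently
\begin{equation}\label{eq:decomp}
L^2(\R)=\bigoplus_{j\in\Z}(U_{j+1}\ominus U_j).
\end{equation}

\subsection{}
It remains to find a local basis of $U_1\ominus U_0$. For $I\in\cP_0$, let $G_I$
be the sum of the spaces $B_{\tilde I}$, where $\tilde I\in\cP_1$ and
$\tilde I\subset I$, and of the spaces $C_{1,z}$, where $z$ is a knot of $\cP_1$
interior to $I$. From now on $I$ ranges over $\cP_0$, and $x$ ranges over the
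knots of $\cP_0$, with adjacent intervals $I',I''\in\cP_0$. Then
\begin{equation}\label{eq:V1}
U_1=\bigoplus_IG_I\ \oplus\ \bigoplus_xC_{1,x}.
\end{equation}
The space $G_I$ contains all the splines on $\cP_1$ supported in $I$. It follows
that
\begin{equation}\label{eq:incl}
B_I\subset G_I,\qquad C_{0,x}\subset G_{I'}\oplus C_{1,x}\oplus G_{I''}.
\end{equation}

For $I=[x,y]$ put $G_I^-=P_{G_I}C_{0,x}$ and $G_I^+=P_{G_I}C_{0,y}$. By
\eqref{eq:incl}, $G_I$ is the only summand of \eqref{eq:V1} in which both
$C_{0,x}$ and $C_{0,y}$ can have a nonzero component. Since $C_{0,x}$, $C_{0,y}$
and $B_I$ are mutually orthogonal, so are $G_I^-$, $G_I^+$ and $B_I$. Comparing
\eqref{eq:Vj} and \eqref{eq:V1}, we conclude that $U_1\ominus U_0$ is the
orthogonal sum of the spaces
\[
G_I\ominus(B_I\oplus G_I^-\oplus G_I^+)\qquad\text{and}\qquad
(G_{I'}^+\oplus C_{1,x}\oplus G_{I''}^-)\ominus C_{0,x}.
\]

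Each of these spaces is finite-dimensional, and consists of compactly supported
piecewise polynomials of class $C^{s-1}$. Each is determined, up to translation,
by the types of at most three consecutive intervals of $\cP_0$. So they are
translates of finitely many spaces. Choose an orthonormal basis in each of the
latter, and let $\psi_1,\dots,\psi_r$ be all the functions so obtained. Then
there are sets $T_i$ such that $\{\psi_i(x-t):t\in T_i,\ 1\leq i\leq r\}$ is an
orthonormal basis of $U_1\ominus U_0$. By \eqref{eq:decomp}, the system
\eqref{eq:system} is an orthonormal basis in $L^2(\R)$. This proves (ii), and
with it Theorem \ref{thm:main}. \qed

\end{document}
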